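\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\title{Foreman's Maximality Principle without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\Asub}{\mathbb A}
\newcommand{\pow}{\mathcal P}
\newcommand{\forces}{\Vdash}
\newcommand{\sforces}{\Vdash^{*}}
\newcommand{\cc}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

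\begin{document}

\begin{abstract}
Foreman's maximality principle asserts that every nontrivial forcing notion adds a real or collapses a cardinal. We determine its status in Gitik's model, in which all uncountable alephs are singular, and thereby answer two questions of Karagila and Schilhan. For well-orderable forcing notions the principle holds there in a strong form: every nontrivial one adds a Cohen real. For arbitrary forcing notions it fails, even if making any two sets of different cardinality equinumerous counts as a collapse.
\end{abstract}

\maketitle

\section{Introduction and Basic Definitions}

Foreman, Magidor and Shelah \cite{fms} asked whether it is consistent that every nontrivial forcing notion adds a real or collapses a cardinal. This statement is known as \emph{Foreman's maximality principle}, and its consistency with $\ZFC$ is open. The known positive results restrict the forcing notions under consideration, for instance to constructible ones in the presence of $0^\sharp$ (\cite{fms}, see also \cite{stanley}), to those of size $\aleph_1$ \cite{zapletal}, or to $\kappa$-closed ones of size $2^{<\kappa}$ \cite{gh}. Without the axiom of choice, Chan and Jackson \cite{cj} showed that under determinacy, every nontrivial well-orderable forcing notion of size less than $\Theta$ adds a real.

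A natural candidate for a model of the whole principle is the class-sized symmetric extension of Gitik \cite{gitik}, in which every aleph has cofinality $\omega$. Karagila and Schilhan \cite{ks} showed that every nontrivial forcing over this model adds a new countable sequence of ground model objects, and noted that it need not add a real. In \cite[Section 6]{ks}, they ask whether Foreman's principle holds in Gitik's model. They also ask whether it holds there when collapsing is understood in the general sense, of adding a bijection between two sets that had none. We answer both questions in the negative. We also show that the principle does hold there for all well-orderable forcing notions, with no bound on their size.

\medskip

Our base theory is $\ZF$. An \emph{aleph} is an infinite well-ordered cardinal, and $|A|\le|B|$ means that $A$ injects into $B$. For sets of ordinals $u$ and $x$, we let $L[u,x]$ be the least inner model containing both. It satisfies $\ZFC$.

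\begin{definition}
Let $\PP$ be a forcing notion, that is, a preordered set.
\begin{itemize}
\item $\PP$ is \emph{nontrivial} if every condition has two incompatible extensions.
\item $\PP$ \emph{adds a Cohen real} if every condition forces that there is a Cohen real over the ground model.
\item $\PP$ \emph{preserves cardinalities} if for all sets $A$ and $B$, if some condition forces $|\check A|\le|\check B|$, then $|A|\le|B|$.
\end{itemize}
\end{definition}

By the Cantor--Bernstein theorem, a forcing notion that preserves cardinalities collapses no cardinal in the general sense. In particular, it preserves all alephs. Our main results are the following.\footnote{Gitik's construction depends on a choice of ultrafilters. Theorem~\ref{thm:negative} holds for every such choice. For Theorem~\ref{thm:positive}, they are taken to be fine, as in \cite{adk14}. See Section~\ref{sec:gitik}.}

\begin{theorem}\label{thm:positive}
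In Gitik's model, every nontrivial well-orderable forcing notion adds a Cohen real. This statement is therefore consistent with $\ZF$, relative to $\ZFC$ with a proper class of strongly compact cardinals.
\end{theorem}

\begin{theorem}\label{thm:negative}
In Gitik's model, there is a nontrivial forcing notion that adds no reals and preserves cardinalities. Thus, both versions of Foreman's maximality principle fail there.
\end{theorem}

Under the axiom of choice every forcing notion is well-orderable, so the restriction to well-orderable forcing notions is one way to read Foreman's principle in $\ZF$. As far as we know, Theorem~\ref{thm:positive} gives the first model of this reading.

Most of the work for Theorem~\ref{thm:negative} concerns sets that cannot be well-ordered. The usual preservation arguments say nothing about these: Goldstern and Klausner \cite{gk} showed that even forcing with finite partial functions into $2$ can make two non-equinumerous sets equinumerous. We will turn a name for an injection into an actual injection, separately on each component of a graph that the name determines.

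Both theorems are derived from results of $\ZF$ that do not mention Gitik's model, namely Theorems~\ref{thm:cohen} and~\ref{thm:cardinalities}. Their hypotheses are verified in Section~\ref{sec:gitik}.

\section{Adding Cohen reals}\label{sec:cohen}

In this section, we give a condition under which every nontrivial well-orderable forcing notion adds a Cohen real (Theorem~\ref{thm:cohen}). As in the result on $0^\sharp$ from \cite{fms}, the point is that the forcing notion is a countable union of small pieces.

If $\BB$ is a Boolean algebra, $\BB^+$ denotes its set of nonzero elements. We say that $a$ \emph{splits} $b$ if both $b\wedge a$ and $b\wedge\neg a$ are nonzero. The next lemma is a variant of known results on weak density (see \cite{bozeman}), and its second case uses the disjoint refinement argument of Balcar and Vojt\'a\v s \cite{bv}.

\begin{lemma}[$\ZFC$]\label{lem:split}
Let $\delta$ be an uncountable strong limit cardinal. Let $\BB$ be a complete Boolean algebra such that no set of size less than $\delta$ is dense below any $b\in\BB^+$. Suppose that one of the following holds:
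\begin{enumerate}
\item $\BB$ has the $\mu$-chain condition for some $\mu<\delta$.
\item Below every $b\in\BB^+$, there are antichains of every size less than $\delta$.
\end{enumerate}
Then for every $X\subseteq\BB^+$ of size less than $\delta$, some $a\in\BB$ splits all elements of $X$.
\end{lemma}

\begin{proof}
Assume (1), and let $\nu<\delta$ be an infinite cardinal with $\mu,|X|\le\nu$. Closing $X$ under complements and under joins of at most $\nu$ elements gives a subalgebra $\Asub$ of size at most $2^\nu<\delta$. By the chain condition, $\Asub$ is closed under all joins of $\BB$. For $c\in\BB$, let $h(c)$ be the least element of $\Asub$ above $c$. Call $c\in\BB^+$ \emph{thin} if no element of $\Asub^+$ lies below $c$. Since $\Asub$ is nowhere dense, below every $e\in\Asub^+$ there is a thin $c$, and then $h(c)\le e$. Hence there are thin $c_i$, for $i\in I$, such that the $h(c_i)$ form a maximal antichain. Let $a=\bigvee_{i\in I}c_i$, so that $a\wedge h(c_i)=c_i$ for all $i$.

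Given $d\in\Asub^+$, pick $i$ with $d'=d\wedge h(c_i)\ne0$. Then $d'\wedge c_i\ne0$ by the minimality of $h(c_i)$, and $d'\wedge\neg c_i\ne0$ because $c_i$ is thin. So $a$ splits $d'$, and therefore also $d$.

Now assume (2). We may write $X=\{b_\xi\mid\xi<\nu\}$ for an infinite cardinal $\nu<\delta$. We construct an increasing sequence $\seq{Y_\xi\mid\xi\le\nu}$ of antichains such that each $b_\eta$ is compatible either with no element of $Y_\xi$ or with $\nu^+$ many. Start with $Y_0=\emptyset$, and take unions at limits. If $b_\xi$ is compatible with an element of $Y_\xi$, let $Y_{\xi+1}=Y_\xi$. Otherwise, take an antichain $Z$ of size $\nu^+$ below $b_\xi$. For each $\eta$ such that $b_\eta$ is compatible with at most $\nu$ elements of $Z$, discard these elements. This discards at most $\nu$ elements in total, and we add the remaining ones to $Y_\xi$ to obtain $Y_{\xi+1}$.

In the end, every $b_\xi$ is compatible with $\nu^+$ many elements of $Y_\nu$. We can thus choose $u_\xi,v_\xi\in Y_\nu$ compatible with $b_\xi$, for $\xi<\nu$, with all chosen elements distinct. Then $a=\bigvee_{\xi<\nu}u_\xi$ is as desired.
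\end{proof}

\begin{theorem}\label{thm:cohen}
Suppose that every aleph $\mu$ has cofinality $\omega$ and satisfies $|\mu^+|\not\le|\pow(\mu)|$. Then every nontrivial well-orderable forcing notion adds a Cohen real.
\end{theorem}

\begin{proof}
Let $\PP$ be such a forcing notion. Passing to its separative quotient, we may assume that it is a separative partial order. Given $p\in\PP$, it suffices to find an extension of $p$ which forces that there is a Cohen real over $V$.

Among all $q\le p$ and all sets $\QQ$ of extensions of $q$ that are dense below $q$, pick a pair for which $\delta=|\QQ|$ is least. By nontriviality, $\delta$ is infinite. If $\delta=\omega$, then $\QQ$ is equivalent to Cohen forcing and we are done. Otherwise, view $\QQ$ as a partial order on $\delta$, and fix an increasing sequence $\seq{\delta_n\mid n<\omega}$ that is cofinal in $\delta$. Let $W$ be the least inner model containing $\QQ$ and this sequence. It satisfies $\ZFC$. If $\alpha<\delta$ is infinite, then the ordinal $|\pow(\alpha)|^W$ injects into $\pow(\alpha)$, so it is less than $|\alpha|^+\le\delta$ by our assumption. Hence $\delta$ is a strong limit cardinal in $W$.

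Work in $W$, and let $\BB$ be the Boolean completion of $\QQ$. If a set of size less than $\delta$ were dense below some element of $\BB^+$, then fewer than $\delta$ conditions would be dense below some element of $\QQ$, contrary to the choice of $\delta$. If Lemma~\ref{lem:split}(2) fails for $\BB$, then Lemma~\ref{lem:split}(1) holds below some element of $\QQ$, and we restrict $\QQ$ and $\BB$ to that element. So we may assume that Lemma~\ref{lem:split} applies. Recursively, let $\Asub_n$ be the subalgebra generated by $(\QQ\cap\delta_n)\cup\{a_i\mid i<n\}$. It has size less than $\delta$, so we can choose $a_n$ splitting all elements of $\Asub_n^+$. For $t\in2^{<\omega}$, let
\[
a^t=\bigwedge_{t(i)=1}a_i\;\wedge\bigwedge_{t(i)=0}\neg a_i.
\]

Back in $V$, let $\dot c$ be a $\QQ$-name for the real whose $n^{\text{th}}$ digit is $1$ exactly if the generic filter contains a condition below $a_n$. Let $D\subseteq2^{<\omega}$ be dense and let $r\in\QQ$. Pick $n$ with $r\in\Asub_n$, then $t\in2^n$ with $r\wedge a^t\ne0$, and then $t'\in D$ extending $t$. By induction on $k$ with $n\le k\le|t'|$, the choice of the $a_k$ yields that $r\wedge a^{t'\restriction k}\in\Asub_k^+$. Any element of $\QQ$ below $r\wedge a^{t'}$ forces that $t'\subseteq\dot c$. Thus $\dot c$ is forced to be a Cohen real over $V$.
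\end{proof}

\section{A diagonal Prikry forcing}\label{sec:prikry}

In this section, we introduce the forcing notion for Theorem~\ref{thm:negative} and show that it adds no reals (Proposition~\ref{prop:noreals}). It is a tree version of diagonal Prikry forcing (see \cite{handbook}). In Gitik's model there are no measurable cardinals, so we have to work with filters that are ultrafilters only in the following local sense.

\begin{definition}\label{def:em}
Let $\seq{\kappa_n\mid n<\omega}$ be a strictly increasing sequence of uncountable alephs. For each $n$, let $U_n$ be a nonempty family of infinite subsets of $\kappa_n$ that is closed under finite intersections. We say that $\seq{\kappa_n,U_n\mid n<\omega}$ is \emph{eventually measurable} if it belongs to $L[u]$ for some set of ordinals $u$ with the following property. For every set of ordinals $x$ there is $m<\omega$ such that, for all $n\ge m$, the family $U_n$ generates a $\kappa_n$-complete ultrafilter on $\kappa_n$ in $L[u,x]$. We call such an $m$ a \emph{threshold} for $x$.
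\end{definition}

For this section and the next, fix an eventually measurable sequence and a witness $u$, and let $\lambda=\sup_n\kappa_n$. Let $\Sigma=\bigcup_{m<\omega}\prod_{n<m}\kappa_n$. We identify $\Sigma$ with $\lambda$ by a bijection in $L[u]$. For $s\in\Sigma$, we say that a property holds of $s\cc\alpha$ for \emph{almost all} $\alpha$ if it holds for all $\alpha$ in some member of $U_{|s|}$.

\begin{definition}
The conditions of $\DD$ are the sets $T\subseteq\Sigma$ for which there is $s\in T$, the \emph{stem} of $T$, such that:
\begin{itemize}
\item every $t\in T$ extends $s$, and $t'\in T$ whenever $s\subseteq t'\subseteq t\in T$;
\item for every $t\in T$, we have $t\cc\alpha\in T$ for almost all $\alpha$.
\end{itemize}
They are ordered by inclusion. For $s\in\Sigma$, we write $s\sforces\varphi$ if some condition with stem $s$ forces $\varphi$.
\end{definition}

If $T,T'\in\DD$ and $t\in T\cap T'$, then $\{t'\in T\cap T'\mid t\subseteq t'\}$ is a condition with stem $t$. Hence two conditions are compatible exactly if they intersect. Since the members of the $U_n$ are infinite, $\DD$ is nontrivial.

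\begin{lemma}\label{lem:basic}
Let $T\in\DD$ and $s\in\Sigma$.
\begin{enumerate}
\item If $T\forces\varphi$ and $s\in T$, then $s\sforces\varphi$. If $s\sforces\varphi$ and $s\sforces\psi$, then $s\sforces\varphi\land\psi$.
\item If $t\sforces\varphi$ for all $t\in T$ other than the stem, then $T\forces\varphi$.
\item $s\sforces\varphi$ if and only if $s\cc\alpha\sforces\varphi$ for almost all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the preceding paragraph. For (2), every $T'\le T$ contains some $t$ other than the stem of $T$, and is therefore compatible with a condition with stem $t$ that forces $\varphi$.

The forward direction of (3) follows from (1). For the converse, consider the set of all $t\supseteq s$ such that $t'\sforces\varphi$ whenever $s\subsetneq t'\subseteq t$. By the assumption and the forward direction, it is a condition with stem $s$. It forces $\varphi$ by (2).
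\end{proof}

Given $T\in\DD$ and $S\subseteq\Sigma$, let $S_0=S\cap T$, and for $\gamma>0$, let
\[
S_\gamma=\Big\{t\in T\;\Big|\;t\cc\alpha\in\bigcup_{\beta<\gamma}S_\beta\text{ for almost all }\alpha\Big\}.
\]
The \emph{rank} $\rho_{S,T}(t)$ is the least $\gamma$ with $t\in S_\gamma$, if there is one. Note that if $t$ has positive rank, then $t\cc\alpha$ has smaller rank for almost all $\alpha$.

\begin{lemma}\label{lem:rank}
Suppose that $S$ intersects every condition below $T$, that $S,T\in L[u,x]$, and that $m$ is a threshold for $x$. Then $\rho_{S,T}(t)$ is defined for every $t\in T$ of length at least $m$.
\end{lemma}

\begin{proof}
The recursion is absolute, so $S_\infty=\bigcup_\gamma S_\gamma$ belongs to $L[u,x]$. Suppose that $t\in T\setminus S_\infty$ and $|t|\ge m$. Then it is not the case that $t\cc\alpha\in S_\infty$ for almost all $\alpha$. Since $U_{|t|}$ generates an ultrafilter in $L[u,x]$, it follows that $t\cc\alpha\in T\setminus S_\infty$ for almost all $\alpha$. Thus, if there were such a $t$, then
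\[
\{t'\in T\mid t\subseteq t'\text{ and no $t''$ with $t\subseteq t''\subseteq t'$ is in $S_\infty$}\}
\]
would be a condition below $T$ that is disjoint from $S$.
\end{proof}

\begin{proposition}\label{prop:noreals}
$\DD$ adds no bounded subsets of $\lambda$.
\end{proposition}

\begin{proof}
Let $\dot r$ be a name for a subset of $\gamma<\lambda$. Let $x$ code the relations $s\sforces\check\xi\in\dot r$ and $s\sforces\check\xi\notin\dot r$ between $s\in\Sigma$ and $\xi<\gamma$. Let $m$ be a threshold for $x$ with $\kappa_m>\gamma$.

Fix $\xi<\gamma$, and let $S$ be the set of all $s$ that stand in one of the two relations to $\xi$. Then $S$ intersects every condition. We show by induction on $\rho_{S,\Sigma}(s)$ that every $s$ of length at least $m$ is in $S$. If $s$ had positive rank, then $s\cc\alpha\in S$ for almost all $\alpha$, by the inductive hypothesis. As $m$ is a threshold, almost all of these decide $\check\xi\in\dot r$ in the same way. So $s\in S$ by Lemma~\ref{lem:basic}(3).

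For $|s|\ge m$, let $r_s=\{\xi<\gamma\mid s\sforces\check\xi\in\dot r\}$. For each $\xi<\gamma$, the sets $r_{s\cc\alpha}$ and $r_s$ agree at $\xi$ for almost all $\alpha$. By $\kappa_{|s|}$-completeness in $L[u,x]$, we get $r_{s\cc\alpha}=r_s$ for almost all $\alpha$. Given $T\in\DD$, pick $s\in T$ of length at least $m$. The set of all $t\in T$ extending $s$, such that $r_{t'}=r_s$ whenever $s\subseteq t'\subseteq t$, is then a condition below $T$. By Lemma~\ref{lem:basic}(2), it forces $\dot r=\check r_s$.
\end{proof}

\section{Preserving cardinalities}\label{sec:cardinalities}

This section is devoted to the proof of the following theorem. The comparison and packing arguments (Lemmas~\ref{lem:compare} and~\ref{lem:wide}) are modelled on the comparison theory for projections of Murray and von Neumann \cite{mvn}.

\begin{theorem}\label{thm:cardinalities}
$\DD$ preserves cardinalities.
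\end{theorem}

Suppose that $T^*\in\DD$ forces that $\dot f$ is an injection from $\check A$ into $\check B$. We may assume that $A$ and $B$ are disjoint. For $s\in T^*$ and $a\in A$, let
\[
f_s=\{\seq{a',b}\in A\times B\mid s\sforces\dot f(\check a')=\check b\}\quad\text{and}\quad S^a=\{t\in T^*\mid a\in\dom f_t\}.
\]
By Lemma~\ref{lem:basic}(1), each $f_s$ is a partial injection from $A$ to $B$. Each $S^a$ intersects every condition below $T^*$, for it contains the stem of every such condition that decides $\dot f(\check a)$.

Consider the graph on $A\cup B$ whose edges are the pairs in $\bigcup_{s\in T^*}f_s$. Let $p=\seq{u,\DD,T^*,\dot f,A,B}$. The finite compositions of the maps $f_s$ and $f_s^{-1}$, including the identity, can be listed as $\seq{g_\eta\mid\eta<\lambda}$ in a way that is ordinal definable from $p$. Each $g_\eta$ is a partial injection. Two vertices $c$ and $c'$ lie in the same connected component exactly if $g_\eta(c)=c'$ for some $\eta$. In particular, every component can be well-ordered.

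Fix a component $C$. For the rest of this section, \emph{definable} means ordinal definable from $p$ and $C$. The definable sets carry a well-ordering that is given uniformly in $p$ and $C$, and \emph{least} refers to this well-ordering. We write $X\preceq Y$ if there is a definable injection from $X$ into $Y$. Our goal is to show that
\begin{equation}\tag{$\ast$}\label{goal}
A\cap C\preceq B\cap C.
\end{equation}
This suffices: taking the least such injection on each component, and forming the union, gives an injection from $A$ into $B$.

The relation $\preceq$ is transitive. By using least injections, we also see that it passes to disjoint unions of definable sequences indexed by an ordinal.

\begin{lemma}\label{lem:compare}
If $X,Y\subseteq C$ are definable, then $X\preceq Y$ or $Y\preceq X$.
\end{lemma}

\begin{proof}
Let $h_0=\emptyset$, take unions at limits, and let
\[
h_{\eta+1}=h_\eta\cup\{\seq{c,c'}\in g_\eta\mid c\in X\setminus\dom h_\eta\;\land\;c'\in Y\setminus\ran h_\eta\}.
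\]
Then $h_\lambda$ is a definable partial injection from $X$ to $Y$. Suppose that $c\in X\setminus\dom h_\lambda$ and $c'\in Y\setminus\ran h_\lambda$. There is $\eta$ with $g_\eta(c)=c'$, so $\seq{c,c'}\in h_{\eta+1}$, a contradiction. Hence $h_\lambda$ is total or surjective.
\end{proof}

\begin{definition}
A definable set $X\subseteq C$ is \emph{$n$-narrow} if the range of every definable function from $X$ to $\Ord$ has order type less than $\kappa_n$. It is \emph{narrow} if it is $n$-narrow for some $n$, and \emph{wide} otherwise.
\end{definition}

If $X\preceq Y$ and $Y$ is $n$-narrow, then so is $X$. If $X$ is wide, then for every $n$ there is a definable sequence of $\kappa_n$ pairwise disjoint nonempty subsets of $X$.

On a narrow set, the name $\dot f$ can be evaluated along a single definable branch. This is where it matters that the completeness of the filters increases.

\begin{lemma}\label{lem:narrow}
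If $X\subseteq A\cap C$ is definable and narrow, then $X\preceq B\cap C$.
\end{lemma}

\begin{proof}
Let $X$ be nonempty and $n$-narrow. The family of all $S^a$ for $a\in X$ can be well-ordered, and so can the family of all definable subsets of $\bigcup_kU_k$. Their members are subsets of fixed sets in $L[u]$. Hence there is a set of ordinals $x$ such that $L[u,x]$ contains $T^*$ and all members of both families. Let $m\ge n$ be a threshold for $x$ that is at least the length of the stem of $T^*$.\footnote{The set $x$ need not be definable. This does no harm, since only the number $m$ enters the definitions that follow.} By Lemma~\ref{lem:rank}, for each $a\in X$, the rank $\rho_a=\rho_{S^a,T^*}$ is defined on all elements of $T^*$ of length at least $m$.

Let $a\in X$, and let $s\in T^*$ have length at least $m$. For almost all $\alpha$, we have $s\cc\alpha\in T^*$ and:
\begin{itemize}
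\item if $\rho_a(s)>0$, then $\rho_a(s\cc\alpha)<\rho_a(s)$;
\item if $\rho_a(s)=0$, then $a\in\dom f_{s\cc\alpha}$ and $f_{s\cc\alpha}(a)=f_s(a)$.
\end{itemize}
The second item uses Lemma~\ref{lem:basic}(3). Let $Z_a(s)$ be the first member of $U_{|s|}$, in the canonical well-ordering of $L[u]$, that consists of such $\alpha$.

For fixed $s$, the map $a\mapsto Z_a(s)$ is definable. Its range therefore belongs to $L[u,x]$. Since $X$ is $n$-narrow, this range has order type less than $\kappa_n\le\kappa_{|s|}$ in the well-ordering of $L[u]$. By completeness in $L[u,x]$, the set $Z(s)=\bigcap_{a\in X}Z_a(s)$ is nonempty.

Let $s_0$ be the lexicographically first element of $T^*$ of length $m$, and let $s_{k+1}=s_k\cc\min Z(s_k)$. This sequence is definable. For each $a\in X$, the ranks $\rho_a(s_k)$ decrease strictly until they reach $0$, and from then on $f_{s_k}(a)$ is constant. Let $h(a)\in B\cap C$ be this eventual value. Then $h$ is definable. It is injective, because on any two points it agrees with $f_{s_k}$ for all large $k$.
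\end{proof}

Wide sets, on the other hand, have room for $\lambda$ copies of themselves.

\begin{lemma}\label{lem:wide}
If $Y\subseteq C$ is definable and wide, then $Y\times\lambda\preceq Y$.
\end{lemma}

\begin{proof}
We first show that $Y\times\kappa_n\preceq Y$ for each $n$. Let $\seq{Y_\xi\mid\xi<\kappa_{n+1}}$ be a definable sequence of pairwise disjoint nonempty subsets of $Y$, and let
\[
I_\xi=\{\eta<\kappa_{n+1}\mid Y_\xi\preceq Y_\eta\}.
\]
We claim that some $I_\xi$ has order type at least $\kappa_n$. Otherwise $\bigcup_{\xi<\kappa_n}I_\xi$ injects into $\kappa_n\times\kappa_n$, so it omits some $\eta<\kappa_{n+1}$. But then $\kappa_n\subseteq I_\eta$ by Lemma~\ref{lem:compare}, a contradiction. For $\xi$ as claimed, $E=Y_\xi$ is nonempty and satisfies $E\times\kappa_n\preceq Y$.

Start with the $\kappa_n$ disjoint copies of $E$ in $Y$ given by the least such injection. Recursively, let $R$ be the part of $Y$ that is not yet used. As long as $E\preceq R$, place another copy of $E$ in $R$, using the least definable injection. This process is definable. Since $E\ne\emptyset$, it stops after $\gamma$ copies in total, for some ordinal $\gamma\ge\kappa_n$. The final remainder satisfies $R\preceq E$ by Lemma~\ref{lem:compare}. As $L$ contains an injection from $(\gamma+1)\times\kappa_n$ into $\gamma$, we obtain
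\[
Y\times\kappa_n\;\preceq\;E\times(\gamma+1)\times\kappa_n\;\preceq\;E\times\gamma\;\preceq\;Y.
\]

Finally, combining these injections for all $n$ yields
\[
Y\times\lambda\;\preceq\;\bigcup_{n<\omega}(Y\times\kappa_n\times\{n\})\;\preceq\;Y\times\omega\;\preceq\;Y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cardinalities}]
We verify \eqref{goal}. If $A\cap C$ is narrow, this is Lemma~\ref{lem:narrow}. So suppose that $A\cap C$ is wide.

We claim that $B\cap C$ is wide as well. Assume for a contradiction that it is $n$-narrow. Take a definable sequence $\seq{X_\xi\mid\xi<\kappa_n}$ of pairwise disjoint nonempty subsets of $A\cap C$. For each $\xi$, let $s_\xi$ be the first $s\in T^*$ with $X_\xi\cap\dom f_s\ne\emptyset$, and let $X'_\xi=X_\xi\cap\dom f_{s_\xi}$. Then $X_\xi'\preceq B\cap C$, so $X'_\xi$ is $n$-narrow. Let $X=\bigcup_{\xi<\kappa_n}X'_\xi$. The range of a definable function from $X$ to $\Ord$ is the union of a $\kappa_n$-sequence of sets of order type less than $\kappa_n$. It thus injects into $\kappa_n\times\kappa_n$, which shows that $X$ is $(n+1)$-narrow. By Lemma~\ref{lem:narrow}, $X\preceq B\cap C$, so $X$ is in fact $n$-narrow. But the function with value $\xi$ on $X'_\xi$ is definable and has range $\kappa_n$. This proves the claim.

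Sending $a\in A\cap C$ to $\seq{f_s(a),s}$, where $s$ is the first element of $S^a$, shows that $A\cap C\preceq(B\cap C)\times\lambda$. Now \eqref{goal} follows from Lemma~\ref{lem:wide}.
\end{proof}

\section{Gitik's model}\label{sec:gitik}

We now check that the results above apply to Gitik's model. Let $M$ be a countable transitive model of $\ZFC$ with a global well-ordering, which has a proper class of strongly compact cardinals but no regular limit of these. Gitik's class forcing over $M$ adds a cofinal $\omega$-sequence to every regular cardinal $\alpha$, using sufficiently complete uniform ultrafilters on $\alpha$. By a \emph{support}, we mean a finite set $e$ of regular cardinals of $M$ that is closed under the operation $\operatorname{cf}'$ of \cite{gitik}. Each support $e$ determines a set-sized subforcing $\PP_e$, and the generic filter $G$ induces a $\PP_e$-generic filter $G_e$ over $M$. Gitik's model $N$ is the resulting symmetric extension of $M$.

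We use the following results from \cite{gitik}. See also \cite{adk14,adk16}.

\begin{fact}\label{fact:gitik}
\begin{enumerate}
\item $N$ is a transitive model of $\ZF$ with the same ordinals as $M$, in which every aleph has cofinality $\omega$.
\item $M[G_e]\subseteq N$ for every support $e$, and every set of ordinals in $N$ belongs to some $M[G_e]$.
\item If $e$ is a support and $\kappa$ is strongly compact in $M$, then $\PP_{e\cap\kappa}$ has size less than $\kappa$ in $M$, and every bounded subset of $\kappa$ in $M[G_e]$ belongs to $M[G_{e\cap\kappa}]$.
\end{enumerate}
\end{fact}

By (3), every strongly compact cardinal of $M$ is a strong limit cardinal in each $M[G_e]$. By (2), it is therefore an aleph in $N$.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
By Proposition~\ref{prop:noreals} and Theorem~\ref{thm:cardinalities}, it suffices to find an eventually measurable sequence in $N$. In $M$, let $\seq{\kappa_n\mid n<\omega}$ enumerate the first $\omega$ strongly compact cardinals, let $\lambda$ be their supremum, and let $U_n$ be a normal measure on $\kappa_n$. Let $u\in M$ be a set of ordinals with $\seq{\kappa_n,U_n\mid n<\omega}\in L[u]$.

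Let $x\in N$ be a set of ordinals, and pick a support $e$ with $x\in M[G_e]$. Since $e$ is finite, there is $m$ with $e\cap\lambda\subseteq\kappa_m$. Let $n\ge m$, so that $e\cap\kappa_{n+1}=e\cap\kappa_n$. By Fact~\ref{fact:gitik}(3) for $\kappa_{n+1}$, every subset of $\kappa_n$ in $M[G_e]$ belongs to $M[G_{e\cap\kappa_n}]$. By Fact~\ref{fact:gitik}(3) for $\kappa_n$, the latter model is an extension of $M$ by a forcing notion of size less than $\kappa_n$. So $U_n$ generates a $\kappa_n$-complete ultrafilter there, by the theorem of L\'evy and Solovay \cite{ls}.

A sequence of fewer than $\kappa_n$ subsets of $\kappa_n$ is coded by a single subset of $\kappa_n$. Hence $U_n$ also generates a $\kappa_n$-complete ultrafilter in $M[G_e]$, and thus in its inner model $L[u,x]$. So $m$ is a threshold for $x$.
\end{proof}

For Theorem~\ref{thm:positive}, we need to know the alephs of $N$. Let $K$ be the closure of the class consisting of $\omega$ and the strongly compact cardinals of $M$. Following \cite{adk14}, we take the ultrafilters on each regular $\alpha$ to be copies of fine ultrafilters on $\pow_\kappa(\alpha)$, where $\kappa$ is the degree of completeness that the construction requires. By fineness, the generic sequence at $\alpha$ then covers $\alpha$ by countably many sets from $M$, each smaller than the largest element of $K$ that is at most $\alpha$. So $\alpha$ has at most the size of this element of $K$ in $N$. It follows that every aleph of $N$ belongs to $K$.

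\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $\mu$ be an aleph of $N$, and let $\kappa$ be the least strongly compact cardinal of $M$ above $\mu$. By the above, $\kappa=(\mu^+)^N$. An injection from $\kappa$ into $\pow(\mu)$ in $N$ would be coded by a set of ordinals, and would thus belong to some $M[G_e]$. This is impossible, as $\kappa$ is a strong limit cardinal there. Together with Fact~\ref{fact:gitik}(1), this shows that $N$ satisfies the assumptions of Theorem~\ref{thm:cohen}.
\end{proof}

\section{Final remarks and open questions}

The conditions of $\DD$ are subsets of $\Sigma$. Thus, Theorem~\ref{thm:positive} is sharp in the following sense: in Gitik's model, Foreman's principle holds for all forcing notions whose conditions are ordinals, and it fails for one whose conditions are sets of ordinals. Moreover, the proof of Theorem~\ref{thm:negative} works for any increasing $\omega$-sequence of strongly compact cardinals in $M$. So for every ordinal $\alpha$, there is a counterexample in $N$ that adds no subsets of $\alpha$.

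We have not decided whether the unrestricted principle is consistent with $\ZF$, nor the further question from \cite{ks} whether its general version can hold without large cardinals. By Theorem~\ref{thm:cardinalities} and Proposition~\ref{prop:noreals}, a model of either version cannot contain an eventually measurable sequence. The sequence that we found in $N$ arises because each set of ordinals depends on only finitely many coordinates of the generic filter. A variant of Gitik's construction would have to avoid this.

\begin{question}
Is it consistent with $\ZF$ that no nontrivial forcing notion preserves cardinalities and adds no reals?
\end{question}

Countable choice fails in $N$, since $\omega_1$ is singular there. The result of Chan and Jackson \cite{cj} applies to models of dependent choice, but only below $\Theta$.

\begin{question}
Is it consistent with $\ZF$ and dependent choice that every nontrivial well-orderable forcing notion adds a real?
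\end{question}

\end{document}
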